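\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fH}{\mathfrak H}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\trdeg}{\operatorname{tr\,deg}}
\newcommand{\tp}[1]{{}^t\!#1}
\newcommand{\smat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\title[Derivatives of modular functions]{An elementary proof of the
Bertrand--Zudilin theorem on derivatives of Siegel modular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{\S\,1. Statement of the results}

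A non-constant elliptic modular function and its first two derivatives are
algebraically independent (Mahler \cite{M}), whereas the third derivative
depends on them. Bertrand and Zudilin \cite{BZ1} extended both facts to
Siegel modular functions of any degree, by means of the periods of abelian
varieties. In this paper, we deduce their theorem from the chain rule and a
lemma of linear algebra due to Artin.

\medskip

We fix an integer $g\ge1$ and an algebraically closed subfield $k$ of $\CC$,
and use the following notation.

\begin{list}{}{\leftmargin=8mm\itemindent=-8mm\itemsep=3pt}
\item $Z_g$ $=$ the space of symmetric $g\times g$ matrices, of dimension
$n=g(g+1)/2$;

\item $\fH_g\subset Z_g(\CC)$ $=$ the Siegel half space, with variable
$\tau=(\tau_{jl})$;

\item $\Gamma$ $=$ a subgroup of $\Sp_{2g}(\ZZ)$ containing the principal
congruence subgroup of some level $\ell$; for $\gamma=\smat abcd$, we put
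$J=c\tau+d$;

\item $R_w$ $=$ the space of holomorphic functions $f$ on $\fH_g$ such that
$f\circ\gamma=\det(J)^wf$ for all $\gamma\in\Gamma$, which are holomorphic at
the cusps if $g=1$, and whose Fourier series
$\sum_{\nu\ge0}a_\nu\exp(2\pi i\Tr(\nu\tau))$ has its coefficients in $k$;
the ring of modular forms is $R=\bigoplus_{w\ge0}R_w$;

\item $K$ $=$ the field of modular functions, i.e.\ of quotients of two forms
of the same weight;

\item $\delta=(\delta_{jl})$ $=$ the symmetric matrix of derivations
\[
\delta_{jj}=\frac1{\pi i}\frac{\partial}{\partial\tau_{jj}},\qquad
\delta_{jl}=\frac1{2\pi i}\frac{\partial}{\partial\tau_{jl}}\quad(j\ne l),
\]
so that $\delta x$ is a symmetric matrix for any function $x$;

\item $K^{(m)}$ $=$ the field generated by the $\delta$-derivatives of order
$\le m$ of the elements of $K$;

\item $M=\bigcup_mK^{(m)}$ $=$ the differential field generated by $K$.
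\end{list}

\medskip

We take for granted the classical description of $K$ (see \cite{BB} for the
projective embedding of $\Gamma\backslash\fH_g$, and \cite{S}, \S\,25, for
rationality). It is also the starting point of \cite{BZ1}.

\begin{itemize}
\item[(A)] \emph{The field $K$ is finitely generated, of transcendence degree
$n$ over $k$, and contains $n$ functions with non-zero jacobian. The
compositum $K\CC$ consists of all $\Gamma$-invariant meromorphic functions on
$\fH_g$ (meromorphic at the cusps, if $g=1$).}
\end{itemize}

If $\lambda_1,\dots,\lambda_n$ is a transcendence basis of $K/k$ and
$\lambda\in K$, differentiating the minimal equation of $\lambda$ expresses
$\delta\lambda$ as a $K$-linear combination of the $\delta\lambda_j$. Hence
$K^{(m)}$ is also the field generated over $K$ by the derivatives of order
$\le m$ of $\lambda_1,\dots,\lambda_n$.

\begin{theorem}
For every congruence subgroup $\Gamma$, we have $M=K^{(2)}$ and
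\[
\trdeg(M/k)=2g^2+g=\dim\Sp_{2g}.
\]
The fields $M$ and $\CC(\tau)$ are linearly disjoint over $k$. Consequently,
\[
\trdeg(M(2\pi i\tau)/k)=\tfrac12\,g(5g+3),
\]
and for $k=\QQ^{\rm alg}$ the number $\pi$ is transcendental over
$M(2\pi i\tau)$. Finally, $f^2\in K^{(1)}$ for every $f\in R_w$, so that $R$
is algebraic over $M$.
\end{theorem}

This contains Theorem~1 of \cite{BZ1}, and is slightly sharper. There, $M$ is
shown to be finite over $K^{(2)}$, with equality when $\Gamma$ lies in the
theta group
\[
\Gamma_{4,8}=\bigl\{\gamma\equiv 1_{2g}\ ({\rm mod}\ 4):\
\operatorname{diag}(a\,\tp b)\equiv\operatorname{diag}(c\,\tp d)\equiv0\
({\rm mod}\ 8)\bigr\}.
\]
For this group, explicit generators of $K$ are provided by the thetanulls
\[
\vartheta_\alpha(\tau)=\sum_{v\in\ZZ^g+\alpha'/2}
\exp\bigl(\pi i(\tp v\tau v+\tp v\alpha'')\bigr),
\qquad\alpha=(\alpha',\alpha'')\in\{0,1\}^{2g}.
\]
Indeed, Igusa's theorem (\cite{I}, Chapter~V) gives:

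\begin{itemize}
\item[(B)] \emph{If $\Gamma=\Gamma_{4,8}$, the products
$\vartheta_\alpha\vartheta_\beta$ belong to $R_1$, and the quotients
$\vartheta_\alpha/\vartheta_0$ generate $K$ over $k$.}
\end{itemize}

We need (B) only to specialize Theorem~1 to the following statement, which is
Theorem~2 of \cite{BZ1}.

\begin{theorem}
The field generated over $k$ by the quotients $\vartheta_\alpha/\vartheta_0$
and their $\delta$-derivatives of orders $1$ and $2$ is stable under
$\delta$. Its transcendence degree over $k$ is $2g^2+g$, and $\vartheta_0$ is
algebraic over it.
\end{theorem}

The proof in \cite{BZ1} rests on the Gauss--Manin connection of the universal
abelian scheme, its monodromy, Picard--Vessiot theory and Shimura's
differentials. The equality $M=K^{(2)}$ further requires the differential
system for thetanulls of \cite{Z}. Mok, Pila and Tsimerman (\cite{MPT},
Theorem~1.2) later computed the transcendence degree for all Shimura
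varieties, over $\CC$ only, within a framework of jet spaces, generalized
Schwarzians and o-minimal geometry. For related geometric approaches, see
Fonseca \cite{F} on the higher Ramanujan foliation and \cite{BCFN} on
principal connections. The proof below needs none of these tools, and no
differential equation has to be constructed.

\medskip

Here is the idea. To a function $x$, we attach its whole transformation law
$x^*\colon\gamma\mapsto x\circ\gamma$. For $x\in M$, this is a rational
function of the blocks $c,d$ of $\gamma$, with coefficients in a field $L$ of
functions of $\tau$. For instance, if $g=1$ and $\lambda\in K$,
\[
\lambda^*=\lambda,\qquad(\lambda')^*=J^2\lambda',\qquad
(\lambda'')^*=J^4\lambda''+2cJ^3\lambda'.
\]
Thus, over $L$, the first derivative yields $J^2$ and the second yields
$c/J$. These generate all even functions of $(c,d)$, so that nothing is left
for the third. In \S\,2, we do the same computation in any degree. It gives
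the diagram
\[
\begin{array}{ccccccc}
K&\subset&K^{(1)}&\subset&K^{(2)}&\subset&M\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
L&\subset&F_1&\subset&F_2&=&F_2
\end{array}
\]
in which each lower field is generated over $L$ by the image under $*$ of the
upper one, and $F_1$, $F_2$ are the fields of even functions of $J$ and of
$(c,d)$. In \S\,3, we show that passing from the upper row to the lower one
preserves transcendence degrees and strict inclusions. The theorems are then
read off in \S\,4.

The ingredients have precedents. The use of the Zariski density of $\Gamma$
to exclude relations between derivatives is Nishioka's method in degree~$1$
(\cite{N}; see \cite{FS}, \S\,3), and the action of the modular group on
$M\CC(\tau)$ is exploited in \cite{BZ2}. Polynomial transformation laws are
familiar from quasimodular forms \cite{KZ}. The map $*$ is the analogue for
$\Gamma$ of the universal Euler morphism in the difference Galois theory of
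Morikawa and Umemura \cite{Mo}. Our Proposition~1 parallels the remark on
binomials in the periods in \cite{BZ1}, \S\,3, and the freeness of the action
on $2$-jets in \cite{MPT}, \S\,7. The simplification comes from combining
this computation with Artin's lemma \cite{A}, which delivers at once the
lower bound, the upper bound and the equality $M=K^{(2)}$.

\section*{\S\,2. Transformation laws as functions on the group}

Inside the field of meromorphic functions on $\fH_g$, set

\begin{list}{}{\leftmargin=8mm\itemindent=-8mm\itemsep=3pt}
\item $A$ $=$ the $k$-algebra generated by the modular forms and all their
$\delta$-derivatives;
\item $N$ $=$ the fraction field of $A$, which contains $M$;
\item $L$ $=$ the compositum of $N$ and $\CC(\tau)$.
\end{list}

\noindent
All three are $\delta$-stable. Let $L[\gamma]$ be the ring of maps
$\Gamma\to L$ given by polynomials in the entries of $\gamma=\smat abcd$ with
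coefficients in $L$. We regard $c$, $d$ and $J=c\tau+d$ as matrices over this
ring. The derivations $\delta_{jl}$ act on $L[\gamma]$ through the
coefficients, the entries of $\gamma$ being constants.

\begin{lemma}
The ring $L[\gamma]$ is an integral domain. In its fraction field, the
subfield $L(c,d)$ has transcendence degree $g^2+n$ over $L$.
\end{lemma}

\begin{proof}
The group $\Gamma$ contains $\smat1u01$ and $\smat10u1$ for all
$u\in\ell Z_g(\ZZ)$. Its Zariski closure is therefore a group containing
these matrices for all $u\in Z_g(\CC)$, and they generate the connected group
$\Sp_{2g}(\CC)$. On expanding coefficients in a $\CC$-basis of $L$, we see
that $L[\gamma]=L\otimes_\CC\CC[\Sp_{2g}]$, which is a domain.

Where $d$ is invertible, the matrix $s=d^{-1}c$ is symmetric. Every pair
$(d,s)\in\GL_g(\CC)\times Z_g(\CC)$ occurs, since
$\smat{\tp d^{-1}}{0}{ds}{d}$ is symplectic. Hence $L(c,d)=L(d,s)$ is a field
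of rational functions in $g^2+n$ independent variables.
\end{proof}

For any meromorphic function $x$ and any $\gamma\in\Sp_{2g}(\ZZ)$, we have
${\rm d}x=\pi i\Tr(\delta x\cdot{\rm d}\tau)$ and
${\rm d}(\gamma\tau)=\tp J^{-1}\,{\rm d}\tau\,J^{-1}$. The chain rule thus
reads
\begin{equation}
(\delta x)\circ\gamma=J\cdot\delta(x\circ\gamma)\cdot\tp J.
\end{equation}
For $x\in A$, let $x^*$ be the map $\gamma\mapsto x\circ\gamma$ on $\Gamma$.
Then
\begin{equation}
f^*=\det(J)^wf\quad(f\in R_w),\qquad\qquad
(\delta x)^*=J\cdot\delta(x^*)\cdot\tp J.
\end{equation}
By induction on the order of derivation, $x^*\in L[c,d]$ for all $x\in A$. In
particular, the field $L$ is stable under $\Gamma$. The ring homomorphism
$x\mapsto x^*$ is injective, since $x^*(1)=x$. It therefore extends to an
embedding of fields
\[
*\colon N\longrightarrow L(c,d),
\]
which is the identity on $K$. By the quotient rule, the second formula in (2)
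holds for all $x\in N$.

Let $F_1$ be the field generated over $L$ by the products of two entries of
$J$, squares included. Define $F_2$ in the same way from the $g\times2g$
matrix $(c\ \,J)$.

\begin{proposition}
Let $E_m$ be the field generated over $L$ by $(K^{(m)})^*$. Then $E_1=F_1$,
and $E_m=F_2$ for all $m\ge2$.
\end{proposition}

\begin{proof}
For $\lambda\in K$, (2) gives $(\delta\lambda)^*=J\cdot\delta\lambda\cdot\tp J$.
By (A), the matrices $\delta\lambda$ span $Z_g(L)$ over $L$. So $E_1$ is
generated over $L$ by the entries of the matrices $JX\,\tp J$ with
$X\in Z_g(L)$, and $E_1\subset F_1$. Let $e_{lq}$ denote the matrix units.
The choice $X=e_{ll}$ shows that $J_{jl}J_{pl}\in E_1$, and the diagonal
entries for $X=e_{lq}+e_{ql}$ show that $J_{pl}J_{pq}\in E_1$. No entry of
$J$ is zero, as one sees on setting $c=0$. Therefore
\[
J_{jl}J_{pq}=\frac{(J_{jl}J_{pl})(J_{pl}J_{pq})}{J_{pl}^2}\in E_1,
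\]
and $E_1=F_1$.

Now write $J=J_{11}U$, where $U\in\GL_g(F_1)$ and $J_{11}^2\in F_1$. By (2),
the entries of $(\delta x)^*$ and those of $\delta(x^*)$ generate the same
field over $F_1$. Since $L$ is $\delta$-stable, it follows that
\[
E_{m+1}=E_m(\delta E_m)\qquad(m\ge1).
\]
The derivatives of the entries of $J$ are $\CC$-linear forms in the entries
of $c$, which are constants. Hence $F_2$ is $\delta$-stable, and contains
every $E_m$. On the other hand, $E_2$ contains the quotients
\[
\frac{\delta_{ll}(J_{jl}^2)}{J_{jl}^2}=\frac2{\pi i}\,\frac{c_{jl}}{J_{jl}}.
\]
Multiplying the products $J_{jl}J_{pq}$ by one or two of these, we obtain all
the remaining generators of $F_2$. Thus $F_2\subset E_2$.
\end{proof}

\section*{\S\,3. Linear disjointness}

We first determine the invariants of $L$, and control the field of constants.

\begin{lemma}
{\rm(i)} The fields $N$ and $\CC(\tau)$ are linearly disjoint over $k$.

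{\rm(ii)} Every $\Gamma$-invariant element of $L$ belongs to $K\CC$.
\end{lemma}

\begin{proof}
(i) The derivation $\delta_{jl}$ multiplies $\exp(2\pi i\Tr(\nu\tau))$ by the
rational number $2\nu_{jl}$. So the elements of $A$ are periodic under
$\ell Z_g(\ZZ)$, with Fourier coefficients in $k$. Let $x_1,\dots,x_r\in A$
be linearly independent over $k$. Their sequences of Fourier coefficients
then show that they are linearly independent over $\CC$. Suppose that
$\sum p_j(\tau)x_j(\tau)=0$ with $p_j\in\CC[\tau]$. For fixed $\tau$, the
polynomial $u\mapsto\sum p_j(\tau+u)x_j(\tau)$ vanishes on $\ell Z_g(\ZZ)$,
hence identically. Thus $\sum p_j(u)x_j=0$ for every $u\in Z_g(\CC)$, and all
the $p_j$ are zero.

(ii) For $g>1$, this is (A). For $g=1$, we must check meromorphy at the
cusps. Let $Q$ be the $\delta$-stable field of functions which, for some
integer $h\ge1$, are meromorphic in $\exp(2\pi i\tau/h)$ on the unit disc.
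Fix $\sigma\in\Sp_2(\ZZ)$. Then $x\circ\sigma\in Q(\tau)$ when $x$ is a
modular form, hence by (1) for all $x\in L$. If $x$ is invariant, then
$y=x\circ\sigma$ is periodic. Write $y=p(\tau)/q(\tau)$ with $p,q\in Q[X]$,
and let $h$ be a common period of $y$ and of the coefficients of $p$ and $q$.
The polynomial $p(X)-yq(X)$ has the infinitely many roots $\tau+mh$,
$m\in\ZZ$. So $p=yq$, whence $y\in Q$, as required.
\end{proof}

The next proof is Artin's argument of the shortest relation.

\begin{proposition}
If $x_1,\dots,x_r\in N$ are linearly independent over $K$, then
$x_1^*,\dots,x_r^*$ are linearly independent over $L$.
\end{proposition}

\begin{proof}
Clearing denominators, we may assume that $x_j\in A$. Suppose that there is a
non-trivial relation
\[
\sum_jy_j\cdot(x_j\circ\gamma)=0\qquad\text{for all }\gamma\in\Gamma,
\]
with $y_j\in L$. Choose one with the fewest non-zero coefficients, and scale
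it so that one of them is $1$. Composing with $\sigma\in\Gamma$ and renaming
$\gamma\sigma$ as $\gamma$, we find that the $y_j\circ\sigma\in L$ satisfy
the same relation. The difference of the two relations is shorter, hence
trivial. So the $y_j$ are invariant, and lie in $K\CC$ by Lemma~2\,(ii).

Taking $\gamma=1$, we conclude that the $x_j$ are linearly dependent over
$K\CC$. But $N$ and $\CC$ are linearly disjoint over $k$ by Lemma~2\,(i), so
$N$ and $K\CC$ are linearly disjoint over $K$. This is a contradiction.
\end{proof}

\begin{corollary}
Let $E$ be a field with $K\subset E\subset N$. Then

{\rm(i)} $\trdeg(E/K)=\trdeg(L(E^*)/L)$;

{\rm(ii)} if $x\in N$ and $x^*\in L(E^*)$, then $x\in E$.
\end{corollary}

\begin{proof}
(i) Apply Proposition~2 to the monomials in a transcendence basis of $E/K$.
The image of this basis is algebraically independent over $L$, and $L(E^*)$
is algebraic over the field it generates over $L$.

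(ii) Write $x^*$ as a quotient of two $L$-linear combinations of
$e_1^*,\dots,e_r^*$, where the $e_j\in E$ are linearly independent over $K$.
The $2r$ elements $e_j^*$, $(xe_j)^*$ are then linearly dependent over $L$.
By Proposition~2, there is a non-trivial relation
$\sum u_je_j=x\sum v_je_j$ with $u_j,v_j\in K$. As the $e_j$ are independent,
$\sum v_je_j\ne0$, and so $x\in E$.
\end{proof}

\section*{\S\,4. Proof of Theorems 1 and 2}

Theorem~1 is the conjunction of the following four statements.

\begin{step}
$M=K^{(2)}$.
\end{step}

By Proposition~1, every $x\in M$ satisfies $x^*\in F_2=E_2$. Apply part (ii)
of the Corollary with $E=K^{(2)}$.

\begin{step}
$\trdeg(M/k)=2g^2+g$.
\end{step}

The field $L(c,d)=L(c,J)$ is algebraic over $F_2=L(M^*)$, since $F_2$
contains the squares of the entries of $c$ and $J$. By part (i) of the
Corollary and Lemma~1, $\trdeg(M/K)=g^2+n$. Adding $\trdeg(K/k)=n$, we get
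$g^2+2n=2g^2+g$.

\begin{step}
$f^2\in K^{(1)}$ for every $f\in R_w$.
\end{step}

By (2), $(f^2)^*=\det(J)^{2w}f^2$ is a homogeneous polynomial of even degree
in the entries of $J$, with coefficients in $L$. It therefore lies in
$F_1=E_1$, and part (ii) of the Corollary applies with $E=K^{(1)}$.

\begin{step}
$M$ and $\CC(\tau)$ are linearly disjoint over $k$, and the assertions on
$M(2\pi i\tau)$ hold.
\end{step}

The disjointness follows from Lemma~2\,(i), as $M\subset N$. Hence elements
of $\CC(\tau)$ which are algebraically independent over $k$ remain so over
$M$. This applies to the $n$ functions $2\pi i\tau_{jl}$, $j\le l$, and gives
\[
\trdeg(M(2\pi i\tau)/k)=2g^2+g+n=\tfrac12\,g(5g+3).
\]
If $k=\QQ^{\rm alg}$, it applies to these functions together with $\pi$, by
Lindemann's theorem. This completes the proof of Theorem~1.

\medskip

For Theorem~2, take $\Gamma=\Gamma_{4,8}$. By (B), the field in question is
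$K^{(2)}$. It is $\delta$-stable by Step~1, has transcendence degree $2g^2+g$
by Step~2, and contains $\vartheta_0^4$ by Step~3. \qed

\medskip

We end with two by-products of the proof.

\begin{remark}
The entries of $J$ are algebraically independent over $L$ (set $c=0$), so
that $\trdeg(K^{(1)}/K)=g^2$. The number $2g^2+g=n+g^2+n$ thus splits into
the contributions of the derivatives of orders $0$, $1$ and $2$. In
particular, the order $2$ in Theorem~1 cannot be lowered.
\end{remark}

\begin{remark}
A non-zero form $f\in R_w$ belongs to $M$ if and only if $gw$ is even. If
$gw$ is even, Step~3 applies to $f$ itself, and $f\in K^{(1)}$. If $gw$ is
odd, the automorphism $(c,d)\mapsto(-c,-d)$ of $L(c,d)$ changes the sign of
$f^*$ and fixes $F_2=L(M^*)$ pointwise, so that $f\notin M$.
\end{remark}

\end{document}
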